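\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathbf{1}}
\newcommand{\bL}{\overline{L}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Toric Hilbert schemes of Calabi--Yau threefolds]
{Toric Hilbert schemes of Calabi--Yau threefolds are connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toric Hilbert scheme of a lattice $L\subseteq\ZZ^n$ parameterizes the
ideals with the same multigraded Hilbert function as the lattice ideal of
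$L$. It is connected when $L$ has rank at most two, and can be disconnected
in large rank. We prove that it is connected for every lattice of rank three
containing $(1,\dots,1)$, or equivalently for every diagonal subgroup of
$\SL_n$ with three-dimensional quotient. These schemes can have components of
arbitrarily large dimension. We give explicit equations for them, and show
that each of their monomial ideals has at least three flips.
\end{abstract}

\maketitle

\section{Introduction}

Toric Hilbert schemes originate in Arnold's work on graded algebras with
one-dimensional graded pieces \cite{Arnold}, and they include the $G$-Hilbert
schemes of finite abelian groups. Each is determined by a lattice, and three
is the smallest rank for which connectedness is open. In this paper we settle
the Calabi--Yau case of the rank three problem, in any number of variables.

Let $\kk$ be an algebraically closed field and let $L\subseteq\ZZ^n$ be a
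lattice. The ring $S=\kk[x_1,\dots,x_n]$ is graded by $A=\ZZ^n/L$. The toric
Hilbert scheme $H_L$ parameterizes the homogeneous ideals with the same
Hilbert function as $I_L=\langle x^u-x^{u'} : u-u'\in L\rangle$; see
\cite{Sturmfels,PS,HS}. The torus $T=(\kk^*)^n$ acts on $H_L$, with the
monomial ideals as fixed points.

We call $L$ \emph{Calabi--Yau} if it contains $\e=(1,\dots,1)$. This says
that the diagonal group $G$ with character group $A$ lies in $\SL_n$. A
Calabi--Yau lattice of rank three is obtained by choosing $n$ points of
$\ZZ^2$, not all on a line, and evaluating all integral affine functions at
them. The quotient $\mathbb A^n/\!/G$ is the Gorenstein affine toric threefold
defined by the convex hull of the points. Our main result is the following.

\begin{theorem}\label{t:main}
If $L\subseteq\ZZ^n$ is a Calabi--Yau lattice of rank three, then $H_L$ is
connected.
\end{theorem}

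In rank two $H_L$ is smooth and irreducible, by work of Gasharov and Peeva
\cite{GP}, Peeva and Stillman \cite{PS}, and Maclagan and Thomas \cite{MT2}.
On the other hand, Santos \cite{Santos} found a disconnected toric Hilbert
scheme of rank twenty, and Cid-Ruiz \cite{CidRuiz} has recently found
disconnected multigraded Hilbert schemes, with other Hilbert functions, in
five variables.

The case $n=3$ of Theorem~\ref{t:main} is the connectedness of the
$G$-Hilbert scheme of a finite abelian subgroup of $\SL_3$, a basic part of
the McKay correspondence \cite{IN,Nakamura,CR,BKR}. There, as in rank two,
the scheme is smooth and irreducible. This fails as soon as $n=4$, where the
dimension of $H_L$ is unbounded; see Section~\ref{s:big}.

The closest combinatorial result is the theorem of Azaola and Santos \cite{AS}
that the graph of triangulations of a configuration of corank three is
connected. When the $n$ points are all the lattice points of a polygon,
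Ho\c{s}ten, Maclagan and Sturmfels \cite{HMS} identify the monomial ideals in
$H_L$ with virtual chambers, and so with triangulations of the Gale dual
configuration. In general, however, a triangulation records only the radical
of a monomial ideal, and many ideals share a radical.

We work instead with the tiling of $\ZZ^n$ defined by a monomial ideal.
Vectors are compared coordinatewise.

\begin{definition}\label{d:neighbor}
Let $L$ be Calabi--Yau, let $M\in H_L$ be a monomial ideal, and let
$\Delta=\{u\in\NN^n : x^u\notin M\}$. As $\e\in L$, every element of $A$ is
the degree of a monomial. Each $u\in\ZZ^n$ can thus be written uniquely as
\[
u=\delta(u)+\sigma(u),\qquad \delta(u)\in\Delta,\quad \sigma(u)\in L.
\]
\begin{enumerate}
\item A \emph{neighbor} of $M$ is a vector other than $0$ and $\e$ of the
form $\sigma(u)-\sigma(u')$, where $u\geq u'\geq u-\e$.
\item A \emph{triangle} of $M$ is an unordered triple of nonzero vectors
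$v_i=\sigma(u_i)-\sigma(u_{i+1})$, $i=1,2,3$, where
$u_1\geq u_2\geq u_3\geq u_4=u_1-\e$.
\item A neighbor $v$ is a \emph{flip} if $\e-v$ lies in no triangle.
\end{enumerate}
\end{definition}

The members of a triangle are neighbors with sum $\e$. We write $\bar v$ for
the image of $v\in L$ in $\bL=L/\ZZ\e$. Let $U_M\subseteq H_L$ be the locus of
ideals $I$ for which the monomials $x^u$ with $u\in\Delta$ form a basis of
$S/I$.

\begin{theorem}\label{t:chart}
Let $L$ be a Calabi--Yau lattice of rank three, and let $M\in H_L$ be a
monomial ideal.
\begin{enumerate}
\item\label{i:equations} The ideal $M$ has finitely many neighbors, and $U_M$
is open in $H_L$. It is the affine scheme with coordinates $t$ and $y_v$, for
$v$ a neighbor, and equations
\[
y_v\,y_{\e-v}=t,\qquad y_{\e-v_1}=y_{v_2}\,y_{v_3},
\]
where $v$ runs over the neighbors and $(v_1,v_2,v_3)$ over all orderings of
the triangles.
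\item\label{i:unimodular} The images of any two members of a triangle form a
basis of $\bL\cong\ZZ^2$.
\end{enumerate}
\end{theorem}

Charts of this kind are standard \cite{Nakamura,PS,CMT}. The new point is
part~\eqref{i:unimodular}, which places the triangles of $M$ in the Farey
tessellation.

If $v$ is a flip, then the $y_v$-axis lies in $U_M$, and its nonzero points
form a one-dimensional $T$-orbit with $M$ in its closure. Flips were
introduced by Maclagan and Thomas \cite{MT1}; ours include those called fake
in \cite{MT2}. In \cite[Remark 6.2]{MT1} they report that in rank four a
monomial ideal can have fewer flips than the rank, and that they found no
such ideal in rank three. There is none in the Calabi--Yau case.

\begin{theorem}\label{t:flips}
Let $L$ be a Calabi--Yau lattice of rank three, and let $M\in H_L$ be a
monomial ideal.
\begin{enumerate}
\item\label{i:path} For every term order $\prec$ there is a chain of closures
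of one-dimensional $T$-orbits joining $M$ to $\inn_\prec(I_L)$. At successive
monomial ideals of the chain, the standard monomial of each degree weakly
decreases.
\item\label{i:three} The ideal $M$ has at least three flips.
\end{enumerate}
\end{theorem}

We do not settle the rank three problem for all lattices. In particular, a
lattice defining a positive grading does not contain $\e$, and the positively
graded case remains open.

\section{Local equations}\label{s:local}

In this section we prove Theorem~\ref{t:chart}\eqref{i:equations}. From now
on $L$ is a Calabi--Yau lattice of rank three, and $M$, $\Delta$, $\delta$,
$\sigma$ are as in Definition~\ref{d:neighbor}. We write $v=v^+-v^-$ for the
decomposition of a vector into its positive and negative parts, and
$e_1,\dots,e_n$ for the standard basis of $\ZZ^n$. Minima and maxima of
vectors are taken coordinatewise.

\subsection{Background on toric Hilbert schemes}

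We use three known facts. First, $H_L$ is a quasiprojective scheme whose
points over a $\kk$-algebra $R$ are the homogeneous ideals $I\subseteq R[x]$
such that $(R[x]/I)_a$ is locally free of rank one for all $a\in A$
\cite[Theorem 1.1]{HS}. Second, every antichain of monomial ideals is finite
\cite{Maclagan}, so $H_L$ contains finitely many monomial ideals. Third, for
a term order $\prec$ and $I\in H_L$, Gr\"obner degeneration gives a morphism
$\mathbb A^1\to H_L$ that sends $0$ to $\inn_\prec(I)$, sends $1$ to $I$, and
sends all nonzero points into $T\cdot I$ \cite[\S 15.8]{Eisenbud}.

\subsection{Neighbors}

The set $\Delta$ is closed under decreasing coordinates within $\NN^n$, and
$\sigma(u+p)=\sigma(u)+p$ for $p\in L$. Put
\[
K=\{v\in L : v^-\in\Delta\}.
\]

\begin{lemma}\label{l:K}
The set $K$ has the following properties.
\begin{enumerate}
\item\label{i:anti} If $v$ and $-v$ lie in $K$, then $v=0$.
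\item\label{i:up} If $v\in K$, $w\in L$ and $w\geq\min(0,v)$, then $w\in K$.
\item\label{i:win} If $p\in L$, $u\in\ZZ^n$ and $p\leq u$, then
$\sigma(u)-p\geq-\delta(u)$. In particular $\sigma(u)-p\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{i:anti}, $x^{v^+}$ and $x^{v^-}$ are standard monomials of the same
degree, so they are equal. In \eqref{i:up} we have $w^-\leq v^-$. For
\eqref{i:win}, note that $\sigma(u)-p\geq\sigma(u)-u=-\delta(u)$.
\end{proof}

Since $\sigma(u')\leq u'$, part~\eqref{i:win} gives
$\sigma(u)-\sigma(u')\in K$ whenever $u\geq u'$. Thus neighbors lie in $K$.
If $v=\sigma(u)-\sigma(u')$ is a neighbor, then so is
$\e-v=\sigma(u')-\sigma(u-\e)$. No member of a triangle equals $\e$, since the
other two would be opposite nonzero elements of $K$. So the members of a
triangle are indeed neighbors.

We will twice use the following rounding observation. If $w,m\in\ZZ^n$ and
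$\theta\in\RR$, then
\begin{equation}\label{e:round}
w\geq m-\theta\e\ \text{ and }\ \theta<1\quad\Longrightarrow\quad w\geq m.
\end{equation}

\begin{lemma}\label{l:neighbors}
The image in $\bL$ of a neighbor is nonzero and primitive. Distinct neighbors
have distinct images, and there are finitely many neighbors.
\end{lemma}

\begin{proof}
Let $v$ be a neighbor, so that $v$ and $\e-v$ lie in $K$. By
Lemma~\ref{l:K}\eqref{i:anti}, $k\e\in K$ only for $k\geq0$. As $v\neq0,\e$,
this gives $\bar v\neq0$.

Suppose that $\bar v$ is divisible by $d\geq2$. Lift $\bar v/d$ to
$w=v/d-\theta\e\in L$ with $0\leq\theta<1$. Then
\[
-w=(\e-v)/d-(1/d-\theta)\e .
\]
By \eqref{e:round} we have $w\geq\min(0,v)$ and $-w\geq\min(0,\e-v)$. Hence
$\pm w\in K$, which is impossible as $w\neq0$.

If $v'=v+k\e$ is a neighbor with $k\geq1$, then $-v\geq\e-v'$. This gives
$-v\in K$, which is again impossible.

Suppose finally that there are infinitely many neighbors. By Dickson's lemma
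there are two of them, $v\neq v'$, such that in each coordinate either
$1\leq v_i\leq v_i'$ or $v_i'\leq v_i\leq0$. Then $v'-v\geq\min(0,v')$ and
$v-v'\geq\min(0,\e-v')$. Both differences lie in $K$, a contradiction.
\end{proof}

\subsection{The affine charts}

\begin{proof}[Proof of Theorem~\ref{t:chart}\eqref{i:equations}]
We first show that $U_M$ is open. The Graver basis of $L$ is a finite set
such that every $v\in L$ is a sum of Graver elements $g_j$ with
$v^\pm=\sum g_j^\pm$. Let $I$ be an $R$-point of $H_L$ such that $x^{g^-}$
generates its graded piece of $R[x]/I$ for every Graver element $g\in K$.
This is an open condition, and it holds on $U_M$. For $u\in\NN^n$, decompose
$\sigma(u)=\sum g_j$ as above. As $\sigma(u)^-\leq\delta(u)$, every $g_j$ lies
in $K$. Therefore
\[
x^u=x^{\delta(u)-\sigma(u)^-}\prod x^{g_j^+}
\]
is an $R$-multiple of $x^{\delta(u)}$ modulo $I$. So $I$ is a point of $U_M$.

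Let $I$ be an $R$-point of $U_M$. For $v\in K$ define $y_v\in R$ by
$x^{v^+}\equiv y_vx^{v^-}$ modulo $I$, and put $t=y_{\e}$. If $u\geq u'$ and
$v=\sigma(u)-\sigma(u')$, then $v^-\leq\delta(u)$, and
\begin{equation}\label{e:mult}
x^{u-u'}x^{\delta(u')}=x^{v^+}x^{\delta(u)-v^-}\equiv y_v\,x^{\delta(u)}.
\end{equation}
Applying this twice, we obtain
\begin{equation}\label{e:cocycle}
y_{\sigma(u)-\sigma(u'')}=y_{\sigma(u)-\sigma(u')}\;y_{\sigma(u')-\sigma(u'')}
\qquad\text{for } u\geq u'\geq u''\geq u-\e .
\end{equation}
Given $y_0=1$ and $y_{\e}=t$, the relations \eqref{e:cocycle} are exactly the
equations of the theorem. Indeed, \eqref{e:cocycle} is trivial if one of the
two differences on the right is zero. Otherwise these differences are either
neighbors with sum $\e$, or two members of a triangle. Every pair of members
of a triangle occurs, since the chain defining the triangle can be rotated to
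$u_2\geq u_3\geq u_1-\e\geq u_2-\e$.

Conversely, take a solution in $R$ of the equations. On the free $R$-module
with basis $\{\epsilon_a : a\in A\}$ define
\[
x_i\cdot\epsilon_{u+L}=y_{\sigma(u+e_i)-\sigma(u)}\,\epsilon_{u+e_i+L}.
\]
These operators commute by \eqref{e:cocycle}. Since $\sigma$ vanishes on
$\Delta$, we have $x^u\epsilon_0=\epsilon_{u+L}$ for $u\in\Delta$. The
annihilator of $\epsilon_0$ is thus an $R$-point of $U_M$. By \eqref{e:mult}
and \eqref{e:cocycle} the two constructions are mutually inverse.
\end{proof}

\section{Unimodularity of triangles}\label{s:unimodular}

In this section we prove Theorem~\ref{t:chart}\eqref{i:unimodular}. From a
triangle that is not unimodular we construct three elements of $K$ with sum
zero, and from these a degree that can have no standard monomial. Indices are
read modulo three.

We begin with a lemma on plane lattices. Its proof is Herzog's argument for
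the relations of a numerical semigroup with three generators \cite{Herzog}.

Let $\bar v_1,\bar v_2,\bar v_3\in\bL$ be primitive vectors with sum zero. No
two are parallel, since the third would then be zero or divisible by two.
Define linear forms $\xi_1,\xi_2,\xi_3$ on $\bL\otimes\RR$, with sum zero, by
\[
\xi_i(r_1\bar v_1+r_2\bar v_2+r_3\bar v_3)=r_i-r_{i-1}.
\]

\begin{lemma}\label{l:herzog}
Suppose that $\bar v_1,\bar v_2$ is not a basis of $\bL$. Then there are
vectors $q_1,q_2,q_3$ that generate $\bL$ and have sum zero, such that
\[
a_i:=\xi_i(q_i)\in(0,1)\qquad\text{and}\qquad
a_{ij}:=-\xi_j(q_i)>0\quad\text{for } j\neq i .
\]
Moreover $\bar v_i=\alpha_iq_i-\beta_iq_{i+1}$ for positive integers
$\alpha_i,\beta_i$ satisfying
\begin{equation}\label{e:one}
\alpha_ia_i+\beta_ia_{i+1,i}=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $C_i$ be the cone where $\xi_j\leq0$ for both $j\neq i$. It is spanned by
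$\bar v_i$ and $\bar v_i+\bar v_{i+1}$, and $\xi_i$ takes the value one on
both. The three lattice triangles $C_i\cap\{\xi_i\leq1\}$ are translates of
each other. They have primitive edges and are not unimodular, so they have
interior lattice points. Choose a nonzero $q_i\in C_i\cap\bL$ minimizing
$\xi_i$. Then $0<a_i<1$, so $q_i$ is interior to $C_i$ and $a_{ij}>0$.

Let $\{i,j,k\}=\{1,2,3\}$. If $a_{ji}\geq a_i$, then $q_i+q_j$ is a nonzero
point of $C_j$ at which $\xi_j$ is less than $a_j$. So $a_{ji}<a_i$, and
likewise $a_{ij}<a_j$. It follows that $-(q_i+q_j)$ is a nonzero point of
$C_k$, and so $\xi_k(q_1+q_2+q_3)\leq0$ by the choice of $q_k$. This holds for
each $k$, and the $\xi_k$ have sum zero. Hence $q_1+q_2+q_3=0$.

The cones $\pm C_i$ cover the plane. If $q$ is a nonzero lattice point of
$C_i$, then $\xi_i(q)\geq a_i>a_{ij}>0$, and therefore
\[
\max_j|\xi_j(q-q_i)|<\xi_i(q)=\max_j|\xi_j(q)|.
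\]
By descent the $q_i$ generate $\bL$. So we can write
$\bar v_i=\alpha_iq_i-\beta_iq_{i+1}$ with integer coefficients. Applying
$\xi_i$ gives \eqref{e:one}, and applying $\xi_{i+2}$ gives
$\alpha_ia_{i,i+2}=\beta_ia_{i+1,i+2}$. Together these show that $\alpha_i$
and $\beta_i$ are positive.
\end{proof}

The next lemma lifts the vectors $q_i$ to $L$.

\begin{lemma}\label{l:lift}
Let $v_1,v_2,v_3\in L$ have sum $\e$ and primitive images, and suppose that
$\bar v_1,\bar v_2$ is not a basis of $\bL$. Then there are
$w_1,w_2,w_3\in L$ with sum zero, whose images generate $\bL$, such that
\begin{enumerate}
\item\label{i:above} $w_i\geq\min(0,\,v_i,\,v_i+v_{i+1})$;
\item\label{i:expand} $v_i=\alpha_iw_i-\beta_iw_{i+1}+c_i\e$ for integers
$\alpha_i,\beta_i\geq1$ and $c_i\leq\alpha_i+\beta_i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{l:herzog}. The vectors $v_1,v_2,v_3$ form a
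basis of $L\otimes\RR$. Put
\[
h_i=a_iv_i+a_{i,i+2}\,v_{i+1}=a_{i,i+1}\,v_i+a_{i,i+2}\,(v_i+v_{i+1}).
\]
This is a real lift of $q_i$. It lies in the convex hull of $0$, $v_i$ and
$v_i+v_{i+1}$, because $a_{i,i+1}+a_{i,i+2}=a_i<1$.

We have $h_1+h_2+h_3=s\e$ for some $s\in\RR$. Adding the coefficients of the
$v_i$ and using \eqref{e:one} gives
\[
0<3s=\sum_i\,(a_i+a_{i+1,i})\leq3 .
\]
We also have
\begin{equation}\label{e:gamma}
v_i=\alpha_ih_i-\beta_ih_{i+1}+\gamma_i\e
\end{equation}
for some $\gamma_i\in\RR$. Comparing coefficients of $v_{i+2}$ gives
$\gamma_i=\beta_ia_{i+1,i}$, so $0<\gamma_i<1$ by \eqref{e:one}. In particular
the $h_i$ do not all lie in $L$.

Among the lifts $w_i=h_i-\theta_i\e\in L$ of the $q_i$ with sum zero, choose
one minimizing $\sum\theta_i^2$. Then $\sum\theta_i=s$ and
$|\theta_i-\theta_j|\leq1$, so
\[
-1<(s-2)/3\leq\theta_i\leq(s+2)/3\leq1 .
\]
If some $\theta_i$ equals one, then the other two vanish and all $h_j$ lie in
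$L$. Thus $|\theta_i|<1$ for each $i$, and \eqref{i:above} follows from
\eqref{e:round}.

By \eqref{e:gamma}, the equation in \eqref{i:expand} holds with
$c_i=\gamma_i+\alpha_i\theta_i-\beta_i\theta_{i+1}$, which is necessarily an
integer. Each of $\theta_i$, $-\theta_{i+1}$ and $\theta_i-\theta_{i+1}$ is at
most one, so $\alpha_i\theta_i-\beta_i\theta_{i+1}\leq\max(\alpha_i,\beta_i)$.
As $\gamma_i<1$, we conclude that
$c_i\leq\max(\alpha_i,\beta_i)\leq\alpha_i+\beta_i-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chart}\eqref{i:unimodular}]
Let $v_1,v_2,v_3$ be a triangle, ordered as in Definition~\ref{d:neighbor},
and put $m_i=\min(0,v_i,v_i+v_{i+1})$. The vectors $0$, $v_1$, $v_1+v_2$ are
the differences $\sigma(u_1)-\sigma(u_j)$ for $j=1,2,3$. So
$m_1\geq-\delta(u_1)$ by Lemma~\ref{l:K}\eqref{i:win}. Rotating the chain, we
find for each $i$ that
\begin{equation}\label{e:box}
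w\in L\ \text{ and }\ w\geq m_i\quad\Longrightarrow\quad w\in K .
\end{equation}

The images $\bar v_i$ are primitive by Lemma~\ref{l:neighbors}, and any two of
them span the same sublattice of $\bL$. Suppose that this sublattice is
proper, and take $w_1,w_2,w_3$ as in Lemma~\ref{l:lift}. They are nonzero, and
they lie in $K$ by \eqref{e:box}. Choose $p_1,p_2,p_3\in L$ with
$p_i-p_{i-1}=w_i$, and set
\[
u=\max(p_1,p_2,p_3),\qquad z=\sigma(u).
\]
Then $z\leq u$, and $z-p_i\in K$ for each $i$ by
Lemma~\ref{l:K}\eqref{i:win}. We have $z\neq p_i$, as otherwise
$z-p_{i+1}=-w_{i+1}$ would lie in $K$. Hence $p_i-z\notin K$. By \eqref{e:box}
there is a coordinate function $b_i\colon\ZZ^n\to\ZZ$ with
\begin{equation}\label{e:cut}
b_i(p_i-z)<b_i(m_i)\leq\min\bigl(0,\;b_i(v_i),\;b_i(w_i)\bigr).
\end{equation}
In particular $b_i(z)$ exceeds both $b_i(p_i)$ and $b_i(p_{i-1})$. Since
$z\leq u$, we must have $b_i(z)\leq b_i(p_{i+1})$. Writing $P_i=b_i(w_i)$ and
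$Q_i=b_i(w_{i+1})$, we get
\begin{equation}\label{e:between}
0<b_i(z-p_i)\leq Q_i .
\end{equation}

We claim that $P_i\geq0$. We have $Q_i\geq1$ and $b_i(\e)=1$. So if
$P_i\leq-1$, then Lemma~\ref{l:lift}\eqref{i:expand} and \eqref{e:between}
give
\[
b_i(v_i)\leq-\alpha_i-\beta_iQ_i+(\alpha_i+\beta_i-1)\leq-Q_i\leq b_i(p_i-z),
\]
contradicting \eqref{e:cut}.

The vectors $w_1,w_2,\e$ form a basis of $L$. Thus
$z=\lambda_1p_1+\lambda_2p_2+\lambda_3p_3+k\e$ for integers $\lambda_i$ and
$k$ with $\lambda_1+\lambda_2+\lambda_3=1$. Now \eqref{e:between} reads
\[
0<\lambda_{i+1}Q_i-\lambda_{i-1}P_i+k\leq Q_i\qquad(i=1,2,3).
\]
If $k\leq0$, the left inequality shows that $\lambda_{i-1}\geq1$ implies
$\lambda_{i+1}\geq1$. If $k\geq1$, the right inequality shows that
$\lambda_{i+1}\geq1$ implies $\lambda_{i-1}\geq1$. At least one $\lambda_j$ is
positive, so in either case all three are. This is impossible, since their sum
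is one.
\end{proof}

\section{Existence of flips}\label{s:flips}

In this section we prove Theorems~\ref{t:flips} and~\ref{t:main}. We first
show that $M$ has enough triangles.

\begin{lemma}\label{l:linear}
Let $\phi\colon\bL\to\ZZ$ be an odd function with
$\phi(\bar v_1)+\phi(\bar v_2)+\phi(\bar v_3)=0$ for every triangle of $M$.
Then $\phi$ agrees with a linear function on the images of the neighbors.
\end{lemma}

\begin{proof}
For $u\geq u'\geq u-\e$, let $c(u,u')$ be the value of $\phi$ on the image of
$\sigma(u)-\sigma(u')$. The three cases listed after \eqref{e:cocycle} show
that $c(u,u'')=c(u,u')+c(u',u'')$ when $u\geq u'\geq u''\geq u-\e$. In
particular the two paths around a unit square of $\ZZ^n$ give the same sum. So
there is a function $\Phi\colon\ZZ^n\to\ZZ$ with $c(u,u')=\Phi(u)-\Phi(u')$.

Since $c$ is invariant under translation by $L$, the difference
$\Phi(u+p)-\Phi(u)$ for $p\in L$ does not depend on $u$. It defines a
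homomorphism $\psi\colon L\to\ZZ$. Each point of $\Delta+p$ is joined to $p$
by unit steps within $\Delta+p$, so $\Phi(u)=\Phi(\sigma(u))$. Therefore
$c(u,u')=\psi(\sigma(u)-\sigma(u'))$. This gives $\psi(\e)=0$, and
$\psi(v)=\phi(\bar v)$ for every neighbor $v$.
\end{proof}

\begin{corollary}\label{c:fill}
Let $v_1,v_2,v_3$ be neighbors whose images generate $\bL$ and have sum zero.
Then $v_1+v_2+v_3$ equals $\e$ or $2\cdot\e$.
\end{corollary}

\begin{proof}
The lines through the $\bar v_i$ divide the plane into three closed double
cones. Let $\phi$ be the function that is linear on each of them and has
$\phi(\bar v_i)=1$ for all $i$. It is odd and integer valued on $\bL$.

In a suitable basis of $\bL$, a given double cone is the union of the second
and fourth quadrants. A lattice vector in its interior and a lattice vector
outside it then have determinant of absolute value at least two. By
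Theorem~\ref{t:chart}\eqref{i:unimodular}, the image of a triangle of $M$ thus
either lies in a single double cone, or equals
$\pm\{\bar v_1,\bar v_2,\bar v_3\}$.

If the second case never occurs, then $\phi$ satisfies the hypothesis of
Lemma~\ref{l:linear}. However, no linear function takes the value one at three
vectors with sum zero. So it does occur, and by Lemma~\ref{l:neighbors} either
the $v_i$ or the $\e-v_i$ form a triangle. The members of a triangle have sum
$\e$, and the result follows.
\end{proof}

\begin{proposition}\label{p:descent}
Let $\omega$ be a homomorphism from $L$ to a totally ordered abelian group,
with $\omega(\e)>0$. If $\omega$ is negative on some neighbor of $M$, then it
is negative on some flip.
\end{proposition}

\begin{proof}
Call a neighbor $v$ \emph{negative} if $\omega(v)<0$. Write $v\to v'$ if
$\e-v$ and $v'$ are distinct members of a triangle; the third member is then
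$v-v'$. If a negative neighbor $v$ is not a flip, then $v=v'+v''$ with
$v\to v'$ and $v\to v''$, and one of $v',v''$ is negative. As there are
finitely many neighbors, it suffices to show that there is no directed cycle
of negative neighbors.

Recall that a neighbor is determined by its image in $\bL$. It follows that
two triangles cannot have opposite images, because if $v_1+v_2+v_3=\e$ then
the $\e-v_i$ have sum $2\cdot\e$.

Fix a Euclidean norm on $\bL\otimes\RR$ for which lattice vectors of the same
length agree up to sign. Suppose that there is a cycle of negative neighbors,
and choose a shortest one. Let $w$ be a member of it whose image is longest,
and let $p\to w\to q$ be the adjacent arrows. The corresponding triangles have
images
\[
X=\{-\bar p,\ \bar w,\ \bar p-\bar w\}\qquad\text{and}\qquad
Y=\{-\bar w,\ \bar q,\ \bar w-\bar q\}.
\]
If $\bar q=\bar p$, then $Y=-X$, which is impossible. If $\bar q=-\bar p$, then
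$p+q=\e$, which is impossible since $p$ and $q$ are negative.

By Theorem~\ref{t:chart}\eqref{i:unimodular}, each of $\bar p$ and $\bar q$
forms a basis with $\bar w$, and hence is strictly shorter than $\bar w$. The
lattice vectors $r$ with $\det(r,\bar w)=1$ form a coset of $\ZZ\bar w$. By the
triangle inequality, those shorter than $\bar w$ lie in a set of the form
$\{\alpha,\alpha-\bar w\}$. Put $\beta=\bar w-\alpha$. Since
$\bar q\neq\pm\bar p$, after exchanging $\alpha$ and $\beta$ if necessary we
have $\bar p=\pm\alpha$ and $\bar q=\pm\beta$. There are four cases.
\begin{enumerate}
\item If $(\bar p,\bar q)=(\alpha,\beta)$, then
$X=\{-\alpha,\bar w,-\beta\}=-Y$, which is impossible.
\item If $(\bar p,\bar q)=(\alpha,-\beta)$, then $X$ contains $-\bar p$ and
$\bar q$. So $p\to q$, and there is a shorter cycle.
\item If $(\bar p,\bar q)=(-\alpha,\beta)$, then $Y$ contains $-\bar p$ and
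$\bar q$. Again $p\to q$, and there is a shorter cycle.
\item If $(\bar p,\bar q)=(-\alpha,-\beta)$, then Corollary~\ref{c:fill} gives
$\omega(p+q+w)>0$. This is impossible, as $p$, $q$ and $w$ are negative.
\end{enumerate}
In each case we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flips}]
For \eqref{i:path}, extend $\prec$ to a group order on $\ZZ^n$, so that
$\e\succ0$. Suppose first that $v\succ0$ for every neighbor $v$. For
$u\in\NN^n$, an increasing path of unit steps from $0$ to $u$ expresses
$\sigma(u)$ as a sum of neighbors and copies of $\e$. Hence
$\delta(u)\preceq u$. Each standard monomial of $M$ is then the least monomial
of its degree, so $M=\inn_\prec(I_L)$.

Otherwise Proposition~\ref{p:descent} provides a flip $v\prec0$. The
$y_v$-axis satisfies the equations of Theorem~\ref{t:chart}, since each
product in them has two different variables, and $y_v$ is not among the
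variables $y_{\e-v_1}$. The torus scales $y_v$ by a nontrivial character, so
the nonzero points of the axis form one $T$-orbit. The origin is $M$.

Let $I$ be the point $y_v=1$, and let $M'=\inn_\prec(I)$. Then $M$ and $M'$ lie
in the closure of $T\cdot I$. In each degree the standard monomial of $M'$ is
the least monomial outside $I$, so it is at most the standard monomial of $M$.
Moreover $I$ contains $x^{v^+}-x^{v^-}$, whose leading monomial $x^{v^-}$ is
not in $M$. Thus $M'\neq M$. We repeat this step with $M'$. No monomial ideal
can recur and there are finitely many of them, so the process ends at
$\inn_\prec(I_L)$.

For \eqref{i:three}, consider the affine plane of homomorphisms
$\omega\colon L\to\RR$ with $\omega(\e)=1$. Let $\Omega$ be the set of those
that are nonnegative on all flips. By Proposition~\ref{p:descent}, each
$\omega\in\Omega$ has $0\leq\omega(v)\leq1$ for every neighbor $v$. The
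neighbors and $\e$ generate $L$, as one sees by applying $\sigma$ to a path of
unit steps from $0$ to a point of $L$. So $\Omega$ is bounded, possibly empty.

Suppose that there are at most two flips. By Lemma~\ref{l:neighbors}, either
their images are linearly independent, or they are $v$ and $\e-v$ for some $v$.
In both cases $\Omega$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a term order $\prec$. Every closed point $I$ of $H_L$ is in the same
connected component as $\inn_\prec(I)$. By
Theorem~\ref{t:flips}\eqref{i:path}, this component contains
$\inn_\prec(I_L)$.
\end{proof}

\begin{remark}
The formation of $H_L$ commutes with extension of the ground field, so
Theorem~\ref{t:main} holds over every field.
\end{remark}

\section{Examples}

In this section we compare the cases of three and four variables.

\subsection{Abelian subgroups of $\SL_3$}

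When $n=3$ our results recover the description of the $G$-Hilbert scheme in
\cite{IN,Nakamura,CR}. Let $v$ be a neighbor whose only positive coordinate is
$v_i$. Since $v$ and $\e-v$ lie in $K$, the monomial $x_i^{v_i}$ is the least
power of $x_i$ in $M$, and $v=\sigma(v_ie_i)$. Conversely, this least power
gives such a neighbor. For every other neighbor $v$, the vector $\e-v$ is of
this form. So $M$ has exactly six neighbors, and their images lie on three
lines.

By Lemma~\ref{l:linear} there is a triangle. It is unique, since the linear
relation among three pairwise independent vectors in the plane is unique up to
scalar, and two triangles cannot have opposite images.
Theorem~\ref{t:chart} now gives $U_M\cong\mathbb A^3$, with the members of the
triangle indexing the coordinates. Every ideal lies in the chart of each of
its initial ideals, so $H_L$ is smooth. It is irreducible by
Theorem~\ref{t:main}.

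\subsection{Large components in four variables}\label{s:big}

For $m\geq2$, let $L\subseteq\ZZ^4$ be spanned by $(1,0,1,0)$, $(0,1,0,1)$ and
$(m,m,0,0)$. This is the Calabi--Yau lattice of the four vertices of a
$1\times m$ rectangle. Put
\[
J=\langle x_1x_3,\ x_2x_4,\ x_1^m,\ x_2^m\rangle
+\langle x_1^ax_2^b,\ x_3^ax_4^b : a,b\geq1,\ a+b=m+1\rangle .
\]
The map $u\mapsto(p,q)=(u_1-u_3,u_2-u_4)$ identifies the monomials outside
$\langle x_1x_3,x_2x_4\rangle$ with $\ZZ^2$, and identifies $A$ with
$\ZZ^2/\ZZ(m,m)$. On the line $p-q=d$ the standard monomials of $J$ are given
by
\[
\begin{cases}
0\leq p\leq m-1 & \text{if } d\geq m,\\
0\leq q\leq m-1 & \text{if } d\leq-m,\\
|p+q|\leq m & \text{if } |d|<m .
\end{cases}
\]
These are $m$ consecutive lattice points, unless $|d|<m$ and
$d\equiv m\pmod 2$, in which case there are $m+1$. So $S/J$ has dimension one
in all but $m-1$ degrees. In the remaining degrees it has the bases
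\[
\{x_1^ix_2^{m-i},\ x_3^{m-i}x_4^i\},\qquad 1\leq i\leq m-1 .
\]
All of these monomials lie in the socle of $S/J$. We may therefore divide by
an arbitrary line in each of these degrees, which gives an injective morphism
$(\mathbb P^1)^{m-1}\to H_L$.

Thus $\dim H_L\geq m-1$, and $H_L$ contains $2^{m-1}$ monomial ideals with the
same radical. The component of $H_L$ containing $I_L$ has dimension three
\cite[\S5]{HS}, so $H_L$ is reducible for $m\geq5$. By Theorem~\ref{t:main} it
is connected for every $m$.

\end{document}
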